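\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{{\mathbb E}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Chromatic thresholds for sparse graphs]{Regularity and chromatic thresholds for sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomassen showed that triangle-free graphs with minimum degree above $(1/3+\epsilon)n$ have bounded chromatic number, and a construction of Hajnal shows that $1/3$ is best possible. We prove sharp versions of this theorem for sparse graphs, with no random or pseudorandom host graph. For instance, graphs with no $C_3$, $C_5$ or $K_{2,t+1}$ have bounded chromatic number once their minimum degree $\delta$ satisfies $\delta^2\ge(1-1/\sqrt2+\epsilon)tn$, and this constant is the best that works for all $t$. There is a similar exact result for longer odd cycles. We also show that an almost regular graph of even girth has bounded chromatic number if its order is at most $2-\epsilon$ times the Moore bound, and that the factor $2$ is best possible for girth $6$, $8$ and $12$.
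\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{Background}

Scott \cite{Sc} proved a Regularity Lemma that applies to every sparse graph. He also pointed out two obstacles to using it: the edges may all lie in irregular pairs, and the usual counting and embedding lemmas are not available. These obstacles have since been overcome for some graphs of near-extremal density. Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} used Scott's lemma to find the asymptotic Tur\'an number of $K_{2,t}$ or $K_{3,3}$ together with an odd cycle of length at least five, and Conlon, Fox, Sudakov and Zhao \cite{CFSZ} proved removal lemmas for graphs with few $4$-cycles (see also Zhang \cite{Z} and the survey of Conlon \cite{C}).

These results describe almost all of the edges of a graph. In the dense case, regularity can also control parameters that depend on every vertex, and the best known example is the chromatic number. Erd\H os and Simonovits \cite{ES} asked what minimum degree forces a triangle-free graph to have bounded chromatic number, and presented a construction of Hajnal showing that $(1/3-\epsilon)n$ is not enough. Thomassen \cite{T1} proved that $(1/3+\epsilon)n$ suffices, and later \cite{T2} that $\epsilon n$ suffices for $C_5$-free graphs. O'Rourke \cite{OR} showed that $1/3$ can be lowered to $1/4$ for regular triangle-free graphs. Regularity was brought to the problem by \L uczak \cite{L} and Lyle \cite{Ly}, and the {\em chromatic threshold} of every graph was eventually found by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}.

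Less is known for sparse graphs. The same authors \cite{ABGKM2} studied chromatic thresholds for subgraphs of $G(n,p)$, where the random host does much of the work. Without a host, Jiang, Longbrake and Ma \cite{JLM} showed, as a case of a more general theorem, that a large $C_4$-free graph with minimum degree at least $c\sqrt n$ is bipartite if it avoids an odd cycle that is long enough in terms of $c$. In this paper we forbid odd cycles of fixed length, and find the point at which the chromatic number becomes bounded. As far as we know, these thresholds have not been determined before.

\subsection{Results}

A walk is {\em non-backtracking} if it never uses the same edge twice in succession. We say that a graph is {\em $(k,t)$-thin} if, for all vertices $x,y$ (possibly equal) and all $1\le\ell\le k$, there are at most $t$ non-backtracking walks of length $\ell$ from $x$ to $y$. Thus every graph is $(1,1)$-thin, a graph is $(2,t)$-thin if and only if it is $K_{2,t+1}$-free, and every graph of girth greater than $2k$ is $(k,1)$-thin. A $(k,t)$-thin graph with $n$ vertices and large minimum degree $\delta$ has $tn\ge(1-o(1))\delta^k$, so it is natural to compare $tn$ with $\delta^k$. Define
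$$c_k=2+2^{j/(j+1)},\qquad\text{where } j=\lfloor k/2\rfloor.$$
So $c_1=3$, $c_2=c_3=2+\sqrt2$, and $c_k\to4$ as $k\to\infty$.

\begin{theorem}\label{upper}
For every integer $k\ge1$ and every $\epsilon>0$ there is an integer $M$ such that the following holds for all $t\ge1$. If $G$ is a $(k,t)$-thin graph with $n$ vertices, minimum degree $\delta$ and no odd cycle of length at most $2k+1$, and
$$tn\le(c_k-\epsilon)\delta^k,$$
then $\chi(G)\le M$.
\end{theorem}

The case $k=t=1$ is Thomassen's theorem, which is sharp by Hajnal's construction. The constant is sharp for every other $k$ as well.

\begin{theorem}\label{lower}
For all integers $k\ge2$ and $M\ge1$, and every $\epsilon>0$, there is a $(k,t)$-thin graph $G$ with $n$ vertices, minimum degree $\delta$ and no odd cycle of length at most $2k+1$, such that
$$tn\le(c_k+\epsilon)\delta^k$$
and $\chi(G)>M$. We may take $n$ arbitrarily large and $t\le(\log n)^{2k+2}$.
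\end{theorem}

For almost regular graphs the threshold is different, and we can find it for fixed $t$, including $t=1$. Consider the following classes of graphs, each with an associated function $N$:
\begin{itemize}
\item[(i)] graphs of girth at least $2k+2$, with $N(d)=2d^k$;
\item[(ii)] graphs with no $C_3$, $C_5$ or $K_{2,t+1}$, with $N(d)=2d^2/t$;
\item[(iii)] graphs with no $C_3$, $C_5$ or $K_{3,3}$, with $N(d)=2d^{3/2}$.
\end{itemize}
In each case a $d$-regular graph in the class has at least $(1-o(1))N(d)$ vertices. In case (i) this is the Moore bound.

\begin{theorem}\label{regular}
Fix one of the classes {\rm(i)}, {\rm(ii)}, {\rm(iii)}.
\begin{itemize}
\item[(a)] For every $\epsilon>0$ there are $\eta>0$ and $M$ such that, for every $d$, each graph in the class with all degrees between $(1-\eta)d$ and $d$, and with at most $(2-\epsilon)N(d)$ vertices, has chromatic number at most $M$.
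\item[(b)] In case {\rm(i)}, suppose that $k\in\{2,3,5\}$. For all $\epsilon,\eta>0$ and $M$ there are $d$ and a graph in the class with all degrees between $(1-\eta)d$ and $d$, with at most $(2+\epsilon)N(d)$ vertices, and with chromatic number greater than $M$.
\end{itemize}
\end{theorem}

So for almost regular graphs of girth six the threshold is at degree $\sqrt n/2$. Finally, if the forbidden odd cycle is any longer then the threshold drops to zero. For $k=1$ this is the result of \cite{T2}.

\begin{theorem}\label{zero}
For all integers $\ell>k\ge1$ and every $C>0$ there is an integer $M$ such that every $C_{2\ell+1}$-free graph $G$ with girth greater than $2k$, minimum degree $\delta$ and at most $C\delta^k$ vertices has $\chi(G)\le M$.
\end{theorem}

For instance, graphs with no $C_4$, no $C_7$ and no triangle have bounded chromatic number at minimum degree $c\sqrt n$, for every $c>0$.

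We have not determined the threshold for graphs of girth six when only the minimum degree is restricted: our results place it between $0.5\sqrt n$ and $0.542\sqrt n$ (see Section \ref{s4}).

\subsection{Notation}\label{notation}
For sets $X,Y$ of vertices of a graph $G$, we write $e_G(X)$ for the number of edges inside $X$ and, if $X$ and $Y$ are disjoint, $e_G(X,Y)$ for the number of edges between them. We write $\one_X$ for the indicator vector of $X$, and $\|\cdot\|$ for the Euclidean norm. When $k$ is understood, $S(u)$ is the set of vertices that can be reached from $u$ by a walk of length exactly $k$.

A graph homomorphism is {\em locally injective} if it is injective on the neighbourhood of each vertex.

\section{Regularity}

We will use regularity in a spectral form, which is a standard relative of the weak regularity lemma of Frieze and Kannan \cite{FK}. It classifies the {\em subsets} of the vertex set rather than the vertices. It has no exceptional sets and no irregular pairs, so no edges can be lost.

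\begin{lemma}\label{types}
For all $K,\eta>0$ and every integer $m\ge1$ there is an integer $M$ with the following property. Let $d>0$, and let $A$ be a real symmetric matrix, with rows and columns indexed by a set $V$ of size $n$, such that $\tr A^{2m}\le(Kd)^{2m}$. Then the subsets of $V$ can be divided into at most $M$ types so that
$$\|A(\one_X-\one_Y)\|\le\eta d\sqrt n$$
whenever $X$ and $Y$ have the same type.
\end{lemma}

\begin{proof}
Every eigenvalue of $A$ has modulus at most $Kd$, and at most $r=(2K/\eta)^{2m}$ of them have modulus greater than $\eta d/2$. Let $\Pi$ be the orthogonal projection onto the span of the corresponding eigenvectors. The vectors $\Pi\one_X$ lie in a ball of radius $\sqrt n$ and dimension at most $r$, which can be covered by at most $(1+8K/\eta)^r$ balls of radius $\eta\sqrt n/4K$. Let the type of $X$ be the first of these balls that contains $\Pi\one_X$.

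If $X$ and $Y$ have the same type and $f=\one_X-\one_Y$, then $\|\Pi f\|\le\eta\sqrt n/2K$ and $\|f\|\le\sqrt n$. So
$$\|Af\|\le Kd\,\|\Pi f\|+\frac{\eta d}2\|f\|\le\eta d\sqrt n.\qedhere$$
\end{proof}

In the dense case, one colours a vertex according to how its neighbourhood meets a regular partition \cite{L,Ly}. In a sparse graph the neighbourhoods are too small for this, but the sets $S(u)$ are large (second neighbourhoods play a similar role in \cite{ABGKM2}). We therefore colour $u$ with the type of $S(u)$.

\begin{lemma}\label{core}
Let $K,\eta,m$ and $M$ be as in Lemma \ref{types}. Let $G$ be a graph with $n$ vertices and no odd cycle of length at most $2k+1$, in which $|S(u)|\ge s$ for every vertex $u$. Let $G'$ be a spanning subgraph of $G$ whose adjacency matrix $A$ satisfies $\tr A^{2m}\le(Kd)^{2m}$. If $\chi(G)>M$, then there is a set $X$ with $|X|\ge2s$ and $e_{G'}(X)\le\eta dn$.
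\end{lemma}

\begin{proof}
Since $\chi(G)>M$, there is an edge $uu'$ of $G$ such that $S=S(u)$ and $S'=S(u')$ have the same type. As $G$ has no closed walk of length $2k+1$, the sets $S$ and $S'$ are independent and disjoint. So $X=S\cup S'$ has size at least $2s$, and
$$e_{G'}(X)=\one_S^TA\one_{S'}=\one_S^TA(\one_{S'}-\one_S)\le\sqrt n\cdot\eta d\sqrt n.\qedhere$$
\end{proof}

\section{Proofs}

The upper bounds in Theorems \ref{upper} and \ref{regular} are proved as follows:
\begin{itemize}
\item  Delete a small proportion of the edges, so that Lemma \ref{core} applies.
\item  If the chromatic number is large, obtain a large set $X$ that spans few edges.
\item  Show that there are too few vertices outside $X$ to receive the edges leaving $X$.
\end{itemize}
For the constructions we reverse this argument. We start with a bipartite graph, and attach a fixed graph $U$ of large chromatic number to it by trees of depth $k$, so that adjacent vertices of $U$ reach disjoint halves of a large independent set.

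\subsection{Thin graphs}
We begin by checking the hypothesis of Lemma \ref{types}.

\begin{lemma}\label{trace}
If $G$ is a $(k,t)$-thin graph with $n$ vertices, maximum degree at most $D$ and adjacency matrix $A$, then
$$\tr A^{2k}\le(k+1)^24^k\,tnD^k.$$
\end{lemma}

\begin{proof}
Let $W_\ell(x,y)$ be the number of non-backtracking walks of length $\ell$ from $x$ to $y$. Then $\sum_{x,y}W_\ell(x,y)^2\le tnD^\ell$ for $0\le\ell\le k$.

Every walk reduces to a non-backtracking walk by cancelling backtracks, and each step either lengthens or shortens the reduction of the walk so far. A walk of length $k$ whose reduction has length $k-2i$ is determined by its reduction, the set of shortening steps, and the $i$ lengthening steps that are later cancelled. Hence
$$A^k(x,y)\le2^k\sum_{0\le i\le k/2}D^iW_{k-2i}(x,y).$$
By Cauchy--Schwarz,
$$\tr A^{2k}=\sum_{x,y}A^k(x,y)^2\le(k+1)4^k\sum_{0\le i\le k/2}D^{2i}\cdot tnD^{k-2i}.\qedhere$$
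\end{proof}

We do not assume any bound on the maximum degree, so we need to remove the vertices of large degree.

\begin{lemma}\label{prune}
For every $k\ge1$ and all $C,\eta>0$ there are $K\ge1$ and $\delta_0$ such that the following holds. If $\delta\ge\delta_0$ and $G$ is a $(k,t)$-thin graph with $n$ vertices and $tn\le C\delta^k$, then we can delete at most $\eta\delta n$ edges from $G$ to obtain a graph $G'$ with maximum degree at most $K\delta$, whose adjacency matrix $A$ satisfies $\tr A^{2k}\le(K\delta)^{2k}$.
\end{lemma}

\begin{proof}
Let $Z$ be a set of vertices, and let $e$ be the number of edges that meet $Z$. We claim that
\begin{equation}\label{small}
e\le8n+8n(t|Z|)^{1/k}.
\end{equation}
We may assume that $e\ge8n$. Taking a random subset of $Z$, we find $Z'\subset Z$ with at least $e/2$ edges between $Z'$ and its complement. In this bipartite graph, repeatedly delete vertices of $Z'$ with degree less than $e/4|Z|$, and other vertices with degree less than $e/4n$. Fewer than $e/2$ edges are lost, so a nonempty graph remains. From a remaining vertex of $Z'$ there are at least $(e/4|Z|)(e/8n)^{k-1}$ non-backtracking walks of length $k$. This number is at most $tn$, which gives \eqref{small}.

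Applying \eqref{small} to $V(G)$ shows that $G$ has at most $C_1\delta n$ edges, where $C_1=8+8C^{1/k}$. So the set $Z$ of vertices with degree greater than $K\delta$ has size at most $2C_1n/K$. By \eqref{small} it meets at most $8n+8(2CC_1/K)^{1/k}\delta n$ edges, which is at most $\eta\delta n$ if $K$ and $\delta_0$ are large. Delete these edges. By Lemma \ref{trace}, $\tr A^{2k}\le(k+1)^24^kCK^k\delta^{2k}$, and this is at most $(K\delta)^{2k}$ if $K$ is large.
\end{proof}

The constant $c_k$ comes from the next lemma, which is a version of Hoory's bound \cite{H} for bipartite graphs of large girth.

\begin{lemma}\label{moore}
Let $F$ be a $(k,t)$-thin bipartite graph with vertex classes $X$ and $Y$, $n$ vertices, $e$ edges and maximum degree at most $D$. Let $j=\lfloor k/2\rfloor$. Then
$$e^k\le t|X|^{k-j}|Y|^{j+1}+kn^kD^{k-1}.$$
\end{lemma}

\begin{proof}
We may assume $e>0$. Let $v_0\cdots v_k$ be a random walk in $F$, where $v_0\in Y$ is chosen with probability proportional to its degree. Each edge of the walk is uniformly distributed, so the entropy of the walk is $k\log e-\sum_{i=1}^{k-1}H(v_i)$. Exactly $j$ of $v_1,\ldots,v_{k-1}$ lie in $X$. So the number of walks of length $k$ starting in $Y$ is at least
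$$\frac{e^k}{|X|^j|Y|^{k-1-j}}.$$
At most $knD^{k-1}$ of these walks backtrack. The number of others is at most $t|Y|^2$ if $k$ is even, and at most $t|X||Y|$ if $k$ is odd. The inequality follows.
\end{proof}

\subsection{Attaching a graph of large chromatic number}
As in the dense case \cite{ES,ABGKM}, the graph $U$ comes from the Borsuk--Ulam Theorem. A {\em signing} of $U$ is a function $\sigma:V(U)\to\{-1,0,1\}$ such that $\sigma(u)\sigma(u')\ne1$ for every edge $uu'$.

\begin{lemma}\label{borsuk}
For all $k,M\ge1$ and $\epsilon>0$ there are a finite graph $U$, with girth greater than $2k+1$ and $\chi(U)>M$, and a random signing $\sigma$ of $U$ such that, for every vertex $u$,
$$\Pr(\sigma(u)=1)=\Pr(\sigma(u)=-1)\ge(1-\epsilon)/2.$$
\end{lemma}

\begin{proof}
Let $z$ be a uniformly random point of the unit sphere $S^M$. Choose $\theta\in(0,1)$ so that $\Pr(|\langle x,z\rangle|\le\theta)\le\epsilon$ for unit vectors $x$. Join $x,x'\in S^M$ if $\|x+x'\|\le\theta$. This Borsuk graph is not $M$-colourable, so by compactness it has a finite subgraph $B$ with $\chi(B)>M$.

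The sparse incomparability lemma of Ne\v set\v ril and R\"odl \cite{NR} implies that, for every graph $B$ with $\chi(B)>M$, there are graphs of arbitrarily large girth and chromatic number greater than $M$ that have a homomorphism to $B$. Let $U$ be such a graph with girth greater than $2k+1$, and let $f$ be the homomorphism. Let $\sigma(u)$ be the sign of $\langle f(u),z\rangle$ if $|\langle f(u),z\rangle|>\theta$, and let $\sigma(u)=0$ otherwise. If $\sigma(u)\sigma(u')=1$ then $\|f(u)+f(u')\|>2\theta$, so $uu'$ is not an edge.
\end{proof}

\begin{lemma}\label{cycles}
Let $U$ be a subgraph of $G$ with girth greater than $2k+1$. Suppose that, in $G-E(U)$, any two vertices of $U$ are at distance at least $2k$, and any two that are adjacent in $U$ are at distance more than $2k$. Then no cycle of $G$ of length at most $2k+1$ contains an edge of $U$.
\end{lemma}

\begin{proof}
Such a cycle does not lie in $U$, so it contains a path in $G-E(U)$ between two distinct vertices of $U$. This path has length at least $2k$. So it has length exactly $2k$, and the cycle is completed by an edge of $U$, which is impossible.
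\end{proof}

Part (b) of Theorem \ref{regular} needs a new idea. If $u$ were simply attached to a random half of one side of a projective plane, then its neighbours would keep only half of their degree, and we could not add more edges without creating $4$-cycles. Instead we take two copies of the plane, and let $u$ choose one copy of each point.

\begin{lemma}\label{lift}
For all $k\ge2$, $M\ge1$ and $\epsilon\in(0,1)$ there are $\gamma>0$ and $d_0$ such that the following holds. Let $\Gamma$ be a $d$-regular bipartite graph with $d\ge d_0$, girth at least $2k$ and at least $d^{k-1}/\gamma$ vertices. Write $B(u)$ for the ball of radius $k-1$ around $u$, and suppose that, for every $u$, each vertex outside $B(u)$ has at most $\gamma d$ neighbours in $B(u)$. Then there is a graph $G$, with at most $2|V(\Gamma)|$ vertices and all degrees between $(1-\epsilon)d$ and $(1+\epsilon)d$, and a subgraph $U$ of $G$, such that
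\begin{itemize}
\item $\chi(U)>M$;
\item no cycle of $G$ of length at most $2k+1$ contains an edge of $U$; and
\item $G-E(U)$ has a locally injective homomorphism to $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $U$ and $\sigma$ from Lemma \ref{borsuk}, with $\epsilon/4$ in place of $\epsilon$, and let $\gamma=\epsilon/(4|V(U)|)$. Each ball $B(u)$ induces a tree and has at most $2d^{k-1}$ vertices. So we can greedily identify the vertices of $U$ with vertices of $\Gamma$ at pairwise distance at least $k$. For $u\in V(U)$, let $R_u$ be the subtree of $B(u)$ formed by the vertices whose path to $u$ avoids all the balls $B(u')$ with $u'\in V(U)\setminus\{u\}$. The trees $R_u$ are disjoint, and $u\in R_u$. Let $W$ be the set of vertices that lie in none of the balls, and let $(\sigma_y)_{y\in W}$ be independent copies of $\sigma$.

The graph $G$ consists of the trees $R_u$, the edges of $U$, two copies of $\Gamma[W]$ on the sets $W\times\{1\}$ and $W\times\{-1\}$, and the following further edges. Whenever $x\in R_u$ and $y\in W$ are adjacent in $\Gamma$ and $\sigma_y(u)\ne0$, we join $x$ to $(y,\sigma_y(u))$. Note that such an $x$ has depth $k-1$ in $R_u$. The natural map from $G-E(U)$ to $\Gamma$ is a locally injective homomorphism. In particular, all degrees in $G$ are at most $d+|V(U)|\le(1+\epsilon)d$.

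A vertex of $W$ has at most $\gamma|V(U)|d=\epsilon d/4$ neighbours in the balls, and a vertex of $R_u$ has at most $\epsilon d/4$ neighbours in the balls other than $B(u)$. The only other edges of $\Gamma$ that a vertex loses are those from $x\in R_u$ to $y\in W$ with $\sigma_y(u)=0$. By Chernoff's inequality, a given $x$ loses more than $\epsilon d/2$ such edges with probability $e^{-\Omega(d)}$, and there are $O(d^{k-1})$ choices for $x$. So if $d_0$ is large we can fix the $\sigma_y$ so that all degrees are at least $(1-\epsilon)d$.

Finally, a path in $G-E(U)$ between distinct vertices $u,u'$ of $U$ must visit $W\times\{-1,1\}$, and it takes at least $k$ steps to get there from either end. If it has length exactly $2k$, then its middle vertex $(y,s)$ has neighbours in both $R_u$ and $R_{u'}$. Then $\sigma_y(u)=\sigma_y(u')=s$, and so $uu'$ is not an edge of $U$. Now apply Lemma \ref{cycles}.
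\end{proof}

\subsection{Final proofs}
We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that there is a sequence of graphs $G$ satisfying the hypotheses, with $\chi(G)\to\infty$. Then $n\to\infty$, and so $\delta\to\infty$. Let $\beta=\delta^k/tn$, so that $\beta\ge1/(c_k-\epsilon)$. From each vertex $u$ there are at least $\delta(\delta-1)^{k-1}$ non-backtracking walks of length $k$, and so $|S(u)|\ge(1-o(1))\beta n$. In particular $\beta$ is bounded, and we may assume that it converges to some $\beta_0>1/c_k$.

Fix a small $\eta>0$. Let $K$ and $G'$ be given by Lemma \ref{prune}, with $C=4$. Far enough along the sequence, Lemma \ref{core} gives a set $X$ with $|X|\ge(2-o(1))\beta n$ and $e_{G'}(X)\le\eta\delta n$. Let $Y=V(G)\setminus X$ and $x=|X|/n$. Summing the degrees of the vertices in $X$, we get
$$e_{G'}(X,Y)\ge\delta|X|-2\eta\delta n-2e_{G'}(X)\ge(x-4\eta)\delta n.$$
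We apply Lemma \ref{moore} to the edges of $G'$ between $X$ and $Y$, with $D=K\delta$, and divide by $(\delta n)^k$. This gives
$$(x-4\eta)^k\le\beta^{-1}x^{k-j}(1-x)^{j+1}+o(1).$$
Passing to a limit along a subsequence, and then letting $\eta\to0$, we obtain $x_0\in[2\beta_0,1]$ with $\beta_0x_0^j\le(1-x_0)^{j+1}$. Hence $1-x_0\ge2^{j/(j+1)}\beta_0$. It follows that $1\ge c_k\beta_0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix a small $\epsilon_1>0$, and take $U$ and $\sigma$ from Lemma \ref{borsuk}, with $\epsilon_1/2$ in place of $\epsilon$. Let $d$ be a large integer. Asymptotic notation refers to $d\to\infty$, with $k$, $\epsilon_1$ and $U$ fixed, and we ignore rounding in the sizes of sets. Put
$$\tau=(\log d)^{2k+1},\quad s=d^k/\tau,\quad\rho=2^{1/(j+1)},\quad\lambda=\rho^j=2/\rho,$$
so that $c_k=2+\lambda$.

Take disjoint sets $\Omega$ and $L$ of sizes $2s$ and $\lambda s$. Let $(\sigma_x)_{x\in\Omega}$ be independent copies of $\sigma$, and let $S_u=\{x:\sigma_x(u)=1\}$. We can fix these so that $|S_u|\ge(1-\epsilon_1)s$ for every $u\in V(U)$. Note that $S_u$ and $S_{u'}$ are disjoint if $uu'$ is an edge of $U$. For each $u$, take a new tree $T_u$ of depth $k-1$ with root $u$, in which every vertex other than a leaf has $d$ children. The graph $G$ has the edges of $U$ and of the trees, together with the following independent random edges:
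\begin{itemize}
\item each pair in $\Omega\times L$ is an edge with probability $d/\lambda s$;
\item each leaf of $T_u$ is joined to each vertex of $S_u$ with probability $d/|S_u|$.
\end{itemize}

Then $n=(c_k+o(1))s$ and $\chi(G)>M$. With high probability $\delta\ge(1-o(1))d$. The graph $G-E(U)$ is bipartite. In this graph, two vertices $u,u'$ of $U$ are at distance at least $2k$, with equality only if $S_u$ meets $S_{u'}$. So by Lemma \ref{cycles}, $G$ has no odd cycle of length at most $2k+1$. It remains to show that, with high probability, $G$ is $(k,t)$-thin for some $t=(1+o(1))\tau/(1-\epsilon_1)$. The theorem then follows by taking $\epsilon_1$ small.

Fix vertices $x,y$ and $\ell\le k$, and let $Y$ be the number of non-backtracking walks of length $\ell$ from $x$ to $y$. We first claim that, for every set $F$ of $O(1)$ possible random edges,
\begin{equation}\label{crude}
\E(Y\mid F\subset E(G))=O(1+d^\ell/s).
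\end{equation}
Call a step of a possible walk {\em fresh} if it uses a random edge that is not in $F$ and has not been used earlier in the walk. Give a fresh step the probability of its edge as a weight, give other steps weight $1$, and give a walk the product of the weights of its steps. The left side of \eqref{crude} is the total weight of the possible walks. At any stage, the available steps have total weight $O(d)$, and each fresh step has weight $O(d/s)$.

In a forest with $O(1)$ extra edges, there are only $O(1)$ non-backtracking walks of length at most $k$ between two given vertices, as each is determined by the sequence of extra edges that it traverses. So there are $O(1)$ walks with no fresh step. In any other walk, let the last fresh step go from $w$ to $z$, with $a$ steps before it and $b$ steps after it. The possibilities for the first $a$ steps have total weight $O(d^a)$. Given these steps, let $Q$ be the bounded set consisting of $y$, the vertices of $U$, the vertices visited so far and the ends of the edges in $F$. From $z$, the walk follows the forest $\bigcup_uT_u$ until it first reaches $Q$. So $z$ is within distance $b$ of $Q$ in this forest (where vertices of $\Omega\cup L$ are isolated). There are therefore $O(d^b)$ choices for $z$, and $O(1)$ ways to finish the walk for each. The total weight is $O(d^{a+b+1}/s)$, which proves \eqref{crude}.

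Next we claim that, when $\ell=k$,
\begin{equation}\label{sharp}
\E Y\le(1+o(1))\tau/(1-\epsilon_1).
\end{equation}
We refine the count above, with $F=\emptyset$. If $b\ge1$, then there are only $O(d^{b-1})$ choices for $z$, apart from those for which $z$ is a leaf below $y$ and the walk goes straight up from $z$ to $y$. Call a step {\em minor} if it goes up a tree, uses an edge of $U$, reuses a random edge, or goes from $\Omega$ to a leaf. At any stage the minor steps have total weight $O(\tau)=o(d)$. So, at a cost of $o(\tau)$, we need only count walks that go straight up from $z$ to $y$ (possibly with $b=0$), and have no minor step among the first $a$ steps.

The first $a$ steps of such a walk go down a tree (if $x$ is in a tree), then from a leaf to $\Omega$, and then alternate between $L$ and $\Omega$; they may stop at any point of this pattern. The steps from a vertex of $L$ have total weight at most $\rho d$, and those from any other vertex have total weight at most $d$. At most $j$ of these $a\le k-1$ steps start in $L$. There are four cases, and $x$ and $y$ determine which one occurs.
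\begin{itemize}
\item If $wz$ is an edge between $\Omega$ and $L$, then $z=y$, and the total weight is at most $\rho^jd^{k-1}\cdot d/\lambda s=\tau$.
\item If $w$ is a leaf, then $z=y$ and no step starts in $L$. The total weight is at most $d^{k-1}\cdot d/(1-\epsilon_1)s=\tau/(1-\epsilon_1)$.
\item If $z$ is a leaf of $T_u$ and the walk does not visit $L$, then the total weight is at most $d^a\cdot d^b\cdot d/|S_u|\le\tau/(1-\epsilon_1)$.
\item If $z$ is a leaf of $T_u$ and the walk visits $L$, then it reaches $w\in S_u$ from $L$. The total weight is at most
$$\rho^jd^a\frac{|S_u|}{2s}\cdot d^b\cdot\frac d{|S_u|}=\frac{\lambda\tau}2\le\tau.$$
\end{itemize}
This proves \eqref{sharp}.

Finally, $Y$ is a multilinear polynomial of degree at most $k$, with nonnegative coefficients, in the indicators of the random edges. For a nonempty set $F$ of these edges, the expectation of the partial derivative $\partial_FY$ is the expected number of walks that use every edge of $F$, given that $F\subset E(G)$. Such a walk splits at an edge of $F$ into two walks of length less than $k$, with specified ends. Since $d^{k-1}/s=o(1)$, applying \eqref{crude} to the first walk, and then to the second with the random edges of the first added to $F$, shows that $\E\,\partial_FY=O(1)$.

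The inequality of Kim and Vu \cite{KV} says the following for such a polynomial in $m$ independent indicators. If $E'\ge\max_{F\ne\emptyset}\E\,\partial_FY$, $E\ge\max\{\E Y,E'\}$ and $\mu>1$, then
$$\Pr\big(|Y-\E Y|>a_k\sqrt{EE'}\,\mu^k\big)=O(m^{k-1}e^{-\mu}),$$
where $a_k$ depends only on $k$. We take $E'=O(1)$, $E=O(\tau)$, and $\mu$ a large multiple of $\log d$. Then with high probability $Y\le\E Y+o(\tau)$ for all $x$, $y$ and $\ell$. Together with \eqref{crude} and \eqref{sharp}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
In cases (ii) and (iii), put $k=2$.

(a) Let $\eta$ be small in terms of $\epsilon$, and let $G$ be a graph as in the statement, with $n$ vertices, minimum degree $\delta$ and adjacency matrix $A$. We may assume that $d$ is large, as otherwise $n$ is bounded. We claim that $\tr A^{2k}=O(d^{2k})$, and that $|S(u)|\ge(1-O(\eta))N(d)/2$ for every vertex $u$. In cases (i) and (ii), this follows from Lemma \ref{trace} and from counting non-backtracking walks from $u$.

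In case (iii), let $c(x,y)$ be the number of common neighbours of $x$ and $y$. Any three vertices have at most two common neighbours, so $\sum_{x\ne y}c(x,y)^3=O(n^3)$. Also $\sum_{x\ne y}c(x,y)\le nd^2$. By Cauchy--Schwarz,
$$\tr A^4\le nd^2+\sum_{x\ne y}c(x,y)^2=O(n^2d)=O(d^4).$$
Now fix $\delta$ neighbours of $u$, and for $x\in S(u)\setminus\{u\}$ let $d_x$ be the number of these that are adjacent to $x$. Then $\sum_xd_x\ge\delta(\delta-1)$. Any three of the chosen vertices have at most one common neighbour other than $u$, so $\sum_x\binom{d_x}3\le\binom\delta3$. By convexity, $|S(u)|\ge(1-o(1))\delta^{3/2}$, as claimed.

We apply Lemma \ref{core} with $G'=G$. If $\chi(G)>M$, we obtain a set $X$ with $e_G(X)\le\eta dn$ and
$$|X|\ge(1-O(\eta))N(d)\ge(1-O(\eta))\frac n{2-\epsilon}.$$
Counting the edges that leave $X$ gives $(1-\eta)d|X|-2\eta dn\le d(n-|X|)$, and so $|X|\le(1+O(\eta))n/2$. If $\eta$ is small enough, this is a contradiction.

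(b) In each case there are $d$-regular bipartite graphs $\Gamma$ in the class, for arbitrarily large $d$, with $(1+o(1))N(d)$ vertices.
\begin{itemize}
\item In case (i), take the incidence graph of a projective plane, generalized quadrangle or generalized hexagon of order $q$ (see \cite{Be}). It has degree $q+1$ and girth $2k+2$, so a vertex outside $B(u)$ has at most one neighbour in $B(u)$.
\item In case (ii), take the bipartite form of F\"uredi's graph \cite{F}. For a prime $q\equiv1\pmod t$, it has $2(q^2-1)/t$ vertices and degree $q$, and any two vertices have at most $t$ common neighbours.
\item In case (iii), take the bipartite form of Brown's graph \cite{Br}. For an odd prime $p$, each vertex class is a copy of $\mathbb F_p^3$, and the neighbourhoods are spheres with $p^2-p$ points that contain no lines. Two spheres meet inside a plane, and so have at most $2p$ common points.
\end{itemize}
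So Lemma \ref{lift} applies when $d$ is large. We use it with a small $\epsilon_1$ in place of $\epsilon$, and obtain graphs $G$ and $U$.

A locally injective homomorphism maps a cycle to a closed non-backtracking walk, and is injective on any complete bipartite subgraph when its target is bipartite. So $G-E(U)$ is bipartite and belongs to the class. Every edge of $K_{2,t+1}$ or $K_{3,3}$ lies in a $4$-cycle, while no edge of $U$ lies in a cycle of length at most $2k+1$. Hence $G$ also belongs to the class. It has at most $(2+o(1))N(d)$ vertices, and the statement follows with $(1+\epsilon_1)d$ in place of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $n=|V(G)|$ and $m=\ell-k\ge1$. We may assume that $\delta$ is large. For each vertex $u$, choose a tree $T_u\subset G$ of depth $k$, in which the root $u$ has $\delta$ children and every other vertex of depth less than $k$ has $\delta-1$ children. This is possible because the girth is greater than $2k$. Let $L_u$ be the set of vertices at depth $k$. Then $\alpha n\le|L_u|\le n$, where $\alpha=1/2C$, and so the rest of $T_u$ has $O(\delta^{k-1})=O(n/\delta)$ vertices.

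Apply Lemma \ref{prune} with $\eta=\alpha/4$, to obtain $K$, $G'$ and $A$. The degrees in $G'$ of the vertices of $L_u$ sum to at least $\alpha\delta n/2$, so $\|A\one_{L_u}\|\ge\alpha\delta\sqrt n/2$. Expanding in eigenvectors of $A$ and using Jensen's Inequality, we get
$$\one_{L_u}^TA^{2m}\one_{L_u}\ge\frac{\|A\one_{L_u}\|^{2m}}{|L_u|^{m-1}}\ge2c\,\delta^{2m}n,$$
where $2c=(\alpha/2)^{2m}$.

Now apply Lemma \ref{types} with $d=\delta$, exponent $2k$ and $\eta=c/K^{2m-1}$. If $\chi(G)>M$, there is an edge $uu'$ such that $L_u$ and $L_{u'}$ have the same type. Since $A$ has operator norm at most $K\delta$,
$$\one_{L_u}^TA^{2m}\one_{L_{u'}}\ge2c\,\delta^{2m}n-\sqrt n\,(K\delta)^{2m-1}\eta\delta\sqrt n=c\,\delta^{2m}n.$$
The left side counts the walks of length $2m$ in $G'$ from $L_u$ to $L_{u'}$.

Let $Q$ consist of the vertices of depth less than $k$ in $T_u$ or $T_{u'}$, and the vertices whose path to the root in one of these trees uses the edge $uu'$. Then $|Q|=O(n/\delta)$. As $G'$ has maximum degree at most $K\delta$, only $O(\delta^{2m-1}n)$ walks of length $2m$ meet $Q$ or repeat a vertex. So there is a path $P$ of length $2m$, avoiding $Q$, from some $x\in L_u$ to some $x'\in L_{u'}$.

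Let $R$ and $R'$ be the paths from $u$ to $x$ in $T_u$ and from $u'$ to $x'$ in $T_{u'}$. Neither uses the edge $uu'$, and they meet $P$ only in $x$ and $x'$ respectively. They are also disjoint, since a common vertex would have depth less than $k$ in both trees, and would give a cycle of length at most $2k-1$ through $uu'$. So $R$, $P$, $R'$ and $uu'$ form a cycle of length $2k+2m+1=2\ell+1$, which is a contradiction.
\end{proof}

\section{Final remarks}\label{s4}

Theorem \ref{upper} is sharp as a statement about all $t$, but the graphs in Theorem \ref{lower} have $t\to\infty$, and for $k\ge2$ we do not know the threshold for any fixed $t$. The most interesting case is that of girth six. Let $c$ be the infimum of the numbers $c'$ such that graphs of girth at least six with minimum degree at least $c'\sqrt n$ have bounded chromatic number. Theorems \ref{upper} and \ref{regular} give
$$\tfrac12\le c\le\sqrt{1-1/\sqrt2}=0.5411\ldots.$$
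The bipartite graph between $\Omega$ and $L$ in the proof of Theorem \ref{lower} has an exact analogue for $t=1$, obtained by deleting lines from a projective plane. The difficulty is to attach the trees to it without creating $4$-cycles.

The graphs in Theorem \ref{regular}(b) are almost regular, and we have not made them exactly regular. The restriction to $k\in\{2,3,5\}$ is needed only to supply $\Gamma$: Lemma \ref{lift} gives the same conclusion for any $k$ for which there are regular bipartite graphs of girth $2k+2$ that asymptotically attain the Moore bound.

Finally, our bound on the chromatic number grows as $\epsilon\to0$. Brandt and Thomass\'e \cite{BT} showed that four colours suffice for triangle-free graphs with minimum degree greater than $n/3$. It would be interesting to know whether, for large $n$, the bound in Theorem \ref{upper} can be made independent of $\epsilon$ when $k\ge2$.

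\end{document}
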